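\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The optimal order of the embeddability equations]{\bf On the optimal order of the equations for real hypersurfaces embeddable into hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kossovskiy and Xiao proved that the real-analytic hypersurfaces in $\C^{n+1}$ which embed transversally into a hyperquadric in $\C^{N+1}$ satisfy a universal algebraic differential equation. Their bound for its order is at least exponential in $N$, and equals $18$ for $n=1$, $N=2$.

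We show that, for every $n$, the least possible order is $(c_n+o(1))N^{1/n}$ as $N\to\infty$. The constant $c_n$ is given by an explicit variational formula, and $c_1=2+\sqrt6$. We also prove two-sided bounds for all $n,N$, which give the exact order in a large range of dimensions. For $n=1$, $N=2$ the least order is exactly $11$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M=\{v=\varphi(z,\bar z,u)\}$ be a connected real-analytic hypersurface in $\C^{n+1}$, where $z\in\C^n$ and $w=u+iv$. If $M$ is Levi-nondegenerate, the theory of Chern and Moser \cite{CM} expresses the local equivalence of $M$ to a hyperquadric by differential equations for $\varphi$. Much less is known about holomorphic embeddings of $M$ into a hyperquadric
$$\mathcal Q=\bigl\{\operatorname{Im}W=\pm|Z_1|^2\pm\dots\pm|Z_N|^2\bigr\}\subset\C^{N+1},\qquad N>n.$$
Such an embedding is called \emph{transversal} if the image of its differential is not tangent to $\mathcal Q$.

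Webster \cite{W} showed that algebraic Levi-nondegenerate hypersurfaces always have transversal embeddings, for a suitable $N$. Most real-analytic ones have none, by the work of Forstneri\v c \cite{F86,F04} and Faran \cite{Fa}. Zaitsev \cite{Z} found relations among the derivatives of the defining function along Segre varieties which obstruct embeddability, and used them to give explicit examples. In small codimension, obstructions also come from the CR Gauss equation \cite{EHZ}. The case $n=1$, $N=2$ was studied with moving frames by Porter \cite{P}.

Our starting point is the main theorem of Kossovskiy and Xiao \cite{KX}. Let $D(\varphi)$ be a non-zero polynomial in the derivatives of $\varphi$ of positive order. We call $D$ \emph{universal} for $(n,N)$ if $D(\varphi)\equiv0$ whenever $M$ has a Levi-nondegenerate point and embeds transversally, near some point, into some $\mathcal Q\subset\C^{N+1}$. Theorem 1 of \cite{KX} asserts that a universal operator exists. The one constructed there has order $18$ for $(n,N)=(1,2)$. In general its order is bounded by
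$$2+N-n+\binom{(N+1)(N+2)/2+p}{p},\qquad p=n+\frac{n(n+1)}2\binom Nn.$$
This leads to the following question.

\smallskip
\noindent{\bf Problem.} \emph{Find the least order $\kappa(n,N)$ of a universal operator.}
\smallskip

Equivalently, $\kappa(n,N)$ is the first order at which the jets of embeddable hypersurfaces fail to be Zariski dense. A plain count of parameters, in the spirit of \cite{F04}, gives $\kappa=O(N^{1/n})$, for instance $\kappa(1,N)\le(6+o(1))N$. This count is not sharp, and it gives no lower bound.

We solve the problem asymptotically for every $n$. Put $s(x)=x^{n-1}/(n-1)!$ for $x>0$ and $s(x)=0$ otherwise, and write $x_+=\max(x,0)$. For a non-increasing function $\alpha:[0,1]\to[0,1]$ let
\begin{align*}
L(\alpha)&=\int_0^1\!\int_0^{\alpha(p)}s(p-t)\,dt\,dp,\\
V(\alpha)&=\iiint\bigl[s(p-t)s(q-t)-s(p-t')s(q-t')\bigr]\,dt\,dp\,dq.
\end{align*}
Here $t'=\alpha(p)+\alpha(q)-t$, and the triple integral is taken over $0\le p,q\le1$ and $(p+q-1)_+<t<\min(\alpha(p),\alpha(q))$. Set
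\begin{equation}\label{lambda}
\lambda_n=\sup_{L(\alpha)>0}\frac{V(\alpha)}{2L(\alpha)},\qquad c_n=\lambda_n^{-1/n}.
\end{equation}
Since $V\le L/n!$ and $V(1)>0$, we have $0<\lambda_n<\infty$.

\begin{theorem}\label{T1}
For every $n\ge1$,
$$\kappa(n,N)=(c_n+o(1))\,N^{1/n}\qquad\text{as }N\to\infty.$$
Moreover, $c_1=2+\sqrt6$, and $2\,(n!)^{1/n}\le c_n\le2\,(4\,n!)^{1/n}$ for all $n$.
\end{theorem}

The next theorem holds in all dimensions.

\begin{theorem}\label{T2}
Let $N>n\ge1$ and $P\ge2$ be integers.
\begin{enumerate}
\item[(a)] If $N+1\ge\binom{n+P-1}n$, then $\kappa(n,N)\ge2P$.
\item[(b)] If $N+1\le\max\Bigl\{\frac14,\,1-\sqrt{\frac{2P}{n+1}}\Bigr\}\binom{n+P}n$, then $\kappa(n,N)\le2P$.
\end{enumerate}
\end{theorem}

When both conditions hold, $\kappa(n,N)=2P$. For fixed $P$ and large $n$, this covers all but a proportion $O(n^{-1/2})$ of the integers $N$ between $\binom{n+P-1}n$ and $\binom{n+P}n$. We also settle the model case of \cite{KX}.

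\begin{theorem}\label{T3}
$\kappa(1,2)=11$.
\end{theorem}

\begin{remark}
The operators that give our upper bounds annihilate $\varphi$ whenever $M$ has a transversal holomorphic map into $\mathcal Q$. Neither Levi-nondegeneracy nor injectivity is needed. On the other hand, the lower bounds persist if one only considers strictly pseudoconvex hypersurfaces embedded into spheres. See Lemma \ref{reduction}.
\end{remark}

\begin{remark}
An operator of least order is a polynomial vanishing on the image of an explicit rational map, so it can be found by elimination. We do not write it as a product of determinants, as is done in \cite{KX}. We also do not determine $\kappa(n,N)$ exactly for every pair $(n,N)$, and we have no closed form for \eqref{lambda} when $n\ge2$.
\end{remark}

Our method does not use the associated differential equations of \cite{KX}. We linearize the map that sends an embedding to the jet of the embedded hypersurface, as in Terracini's lemma. Certain pairs of ideals obstruct the surjectivity of the linearization, and this gives the upper bounds. The main work, in Section \ref{optimal}, is to prove that asymptotically there is no other obstruction.

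Several ideas come from other subjects. The pairs of ideals play the role of shrunk subspaces for non-commutative rank \cite{FR}. Differentiating the relations of a generic linearization is familiar from secant varieties \cite{CC}. Lemma \ref{closure} combines an observation of Flanders \cite{Fl} with a Harder--Narasimhan type maximization; compare the work on almost invariant subspaces \cite{KP}. Lemma \ref{hom} is an infinitesimal form of an estimate of Brian\c con and Iarrobino \cite{BI}. We prove all the statements of this kind that we use.

\section{Preliminaries}

Throughout, $d=2n+1$ and $k\ge2$. The variables $(\chi,\tau)\in\C^n\times\C$ are the complexifications of $(\bar z,\bar w)$.

\subsection{Jets of embeddable hypersurfaces}

A \emph{datum} is a tuple of polynomials $f_0,\dots,f_N\in\C[z,w]$ and $g_0,\dots,g_N\in\C[\chi,\tau]$, of degree at most $k$ and without constant terms, such that
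$$\rho=f_0+g_0+\sum_{j=1}^Nf_jg_j$$
satisfies $\rho_v(0)\ne0$. Here $w=u+iv$ and $\tau=u-iv$. The data form a Zariski open subset of a vector space.

Solve $\rho=0$ as $v=\varphi(z,\chi,u)$ and take the Taylor polynomial of $\varphi$ of degree $k$. This defines a regular map $\Phi_k$ from the data to the space of polynomials in $(z,\chi,u)$ of degree at most $k$ without constant term. Let $\cod(k,N)$ be the codimension of the Zariski closure of its image.

\begin{lemma}\label{reduction}
We have $\kappa(n,N)\le k$ if and only if $\cod(k,N)>0$.
\end{lemma}

\begin{proof}
Let $D\ne0$ be a polynomial vanishing on the image of $\Phi_k$, and let $F$ map $M$ transversally into $\mathcal Q$ near $p$. After a translation in the source and an automorphism of $\mathcal Q$, we have $p=0$ and $F(0)=0$. By transversality, the pull-back of $-\operatorname{Im}W+\sum\pm|Z_j|^2$ is a defining function of $M$. It has the form of $\rho$ above, so the $k$-jet of $\varphi$ at $p$ lies in the image of $\Phi_k$. The same holds at all nearby points. Hence $D(\varphi)\equiv0$ by analyticity.

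Conversely, let $D$ be universal of order at most $k$. Consider the data in which each $g_j$ is the conjugate of $f_j$, and which are close to
$$f_0=iw/2,\qquad(f_1,\dots,f_N)=(z_1,\dots,z_n,0,\dots,0).$$
For these, $\{\rho=0\}$ is strictly pseudoconvex, and $(f_1,\dots,f_N,-2if_0)$ embeds it transversally into $\{\operatorname{Im}W=|Z|^2\}$. So $D\circ\Phi_k$ vanishes on an open subset of a real form of the space of data. It therefore vanishes identically.
\end{proof}

\subsection{The linearized problem}

For a field $\K\supset\C$ put
$$\OO=\K[z,w,\chi,\tau]/\mm^{k+1},\qquad\mm=(z,w,\chi,\tau).$$
Let $A\subset\OO$ be the subalgebra generated by $z,w$, and $B$ the one generated by $\chi,\tau$. Until Section \ref{optimal} we take $\K=\C$. Given $\rho$, let $R=\OO/\rho\OO$. We use the same letter for a subspace of $\OO$ and for its image in $R$. For a datum, put
$$T=A+B+\sum_{j=1}^N(Ag_j+f_jB)\subset R.$$

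\begin{lemma}\label{linear}
The number $\cod(k,N)$ is the minimum of $\codim_RT$ over all data. The minimum is attained on a Zariski open set.
\end{lemma}

\begin{proof}
Identify the target of $\Phi_k$ with the maximal ideal of $R$. A variation $\dot\rho$ of $\rho$ produces the variation $-\dot\rho/\rho_v$ of $\varphi$. The element $\rho_v$ is a unit, and $\dot\rho$ runs through $T\cap\mm$. Since $1\in T$, the cokernel of $d\Phi_k$ has dimension $\codim_RT$. Finally, the generic rank of $d\Phi_k$ is the dimension of the image.
\end{proof}

Note that $\codim_RT$ is the codimension of $T+\rho\OO$ in $\OO$. It is thus upper semicontinuous in $\rho$ and in the $f_j,g_j$, even when these vary independently.

\begin{lemma}\label{prolong}
If $k\ge\kappa=\kappa(n,N)$, then $\cod(k,N)\ge\binom{k-\kappa+d}d$.
\end{lemma}

\begin{proof}
Take a datum with $\codim_RT=\cod(k,N)$, and let $\mathcal M$ be the complex hypersurface $\{\rho=0\}$ near $0$. Let $\mathcal T$ be the space of functions $a_0+b_0+\sum(a_jg_j+f_jb_j)$ on $\mathcal M$, with arbitrary $a_j\in\C[z,w]$ and $b_j\in\C[\chi,\tau]$.

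Expanding $\rho$ at a point $x\in\mathcal M$ gives a new datum, in which $f_j,g_j$ are replaced by $f_j-f_j(x)$, $g_j-g_j(x)$ for $j\ge1$. Its space $T$ consists of the jets of $\mathcal T$ at $x$. By Lemmas \ref{reduction} and \ref{linear}, for all $x$ near $0$ the $k$-jets of $\mathcal T$ have codimension $\cod(k,N)$, and the $\kappa$-jets form a proper subspace.

On an open set where this subspace has constant dimension, we obtain a non-zero holomorphic linear differential operator $\ell$, of order at most $\kappa$, which annihilates $\mathcal T$. Take a point where its principal symbol is non-zero. There the operators $\partial^\gamma\ell$, $|\gamma|\le k-\kappa$, are linearly independent functionals on $k$-jets, and they vanish on $\mathcal T$.
\end{proof}

\subsection{Staircase ideals}

Put
$$\xi=\langle z,\chi\rangle=\sum z_i\chi_i,\qquad\rho_0=w-\tau-\xi,\qquad R_0=\OO/\rho_0\OO.$$
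A \emph{staircase} is a non-increasing map $\alpha:\{0,\dots,k\}\to\{0,\dots,k+1\}$. Let $I_\alpha\subset A$ be the ideal spanned by the monomials $z^\beta w^t$ with $t\ge\alpha(|\beta|+t)$. Define $J_\alpha\subset B$ in the same way in the variables $\chi,\tau$.

Let $s_j$ be the number of monomials of degree $j$ in $n$ variables, with $s_j=0$ for $j<0$. The codimension of $I_\alpha$ in $A$ is
$$L_k(\alpha)=\sum_{p=0}^k\ \sum_{0\le t<\alpha(p)}s_{p-t}.$$

\begin{lemma}\label{colength}
The dimension of $R_0/(I_\alpha R_0+J_\alpha R_0)$ is
$$V_k(\alpha)=\sum_{p,q=0}^k\ \sum_{\sigma\le t<\min(a,b)}\bigl(s_{p-t}s_{q-t}-s_{p-t'}s_{q-t'}\bigr),$$
where $a=\alpha(p)$, $b=\alpha(q)$, $\sigma=(p+q-k)_+$ and $t'=a+b-1-t$.
\end{lemma}

\begin{proof}
We have $R_0=\K[z,\chi,w]/\mm^{k+1}$, with $\tau=w-\xi$. Give $z,\chi,w$ the bidegrees $(1,0),(0,1),(1,1)$. The ring $\K[z,\chi]$ is a free $\K[\xi]$-module, with $s_is_j-s_{i-1}s_{j-1}$ basis elements of bidegree $(i,j)$. So the part of $\K[z,\chi,w]$ of bidegree $(p,q)$ is a direct sum of copies of the spaces $\K[w,\xi]_l$ of binary forms of degree $l$. The space of degree $l$ occurs $s_{p-l}s_{q-l}-s_{p-l-1}s_{q-l-1}$ times.

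The ideals generated by $I_\alpha$, $J_\alpha$ and $\mm^{k+1}$ respect this decomposition. In $\K[w,\xi]_l$ they consist of the multiples of $w^a$, of $\tau^b$ and of $\xi^{(l+1-\sigma)_+}$, respectively. The linear forms $w,\tau,\xi$ are pairwise independent. By apolarity, the annihilator of the sum of these three subspaces consists of the forms of degree $l$ that vanish to orders $(l+1-a)_+$, $(l+1-b)_+$ and $\sigma$ at three distinct points. So the sum has codimension
\begin{equation}\label{nu}
\nu(l)=\bigl(\min(l+1,\,a,\,b,\,a+b-l-1)-\sigma\bigr)_+.
\end{equation}
The difference $\nu(l)-\nu(l-1)$ is $1$ for $\sigma\le l<\min(a,b)$, is $-1$ for $\max(a,b)\le l<a+b-\sigma$, and is $0$ otherwise. Summation by parts gives the formula.
\end{proof}

For $n=1$, only $l=\min(p,q)$ occurs in bidegree $(p,q)$, and it occurs once.

\begin{proposition}\label{criterion}
Let $r=N+1$. If some staircase $\alpha$ satisfies
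$$r\le L_k(\alpha)\qquad\text{and}\qquad V_k(\alpha)>r\,(2L_k(\alpha)-r),$$
then $\kappa(n,N)\le k$. In particular, this holds if $V_k(\alpha)>2rL_k(\alpha)$.
\end{proposition}

\begin{proof}
For a generic datum, $(f_1,\dots,f_n,f_0)$ and $(g_1,\dots,g_n,-g_0)$ are local coordinate systems. Rename them $(z,w)$ and $(\chi,\tau)$. Then $\rho=w-\tau+\sum_{j\ge1}f_jg_j$, so we can write
$$\rho=e_1w-e_2\tau-\langle z,G\chi\rangle,$$
where $e_1,e_2\in\OO$ are units and $G$ is a matrix over $\OO$. The matrix $G(0)$ is invertible for a generic datum, since it is so when $f_j=g_j=0$ for $j>n$.

The automorphism $(z,w,\chi,\tau)\mapsto(z,e_1w,G\chi,e_2\tau)$ of $\OO$ sends $\rho_0$ to $\rho$. It preserves each of the ideals $(z),(w),(\chi),(\tau)$, and hence also $I_\alpha\OO$ and $J_\alpha\OO$. Therefore $\bar R=R/(I_\alpha R+J_\alpha R)$ has dimension $V_k(\alpha)$.

Now $\bar R$ is a quotient of $(A/I_\alpha)\otimes(B/J_\alpha)$. Choose $r$-dimensional subspaces $F_1\subset A/I_\alpha$ and $F_2\subset B/J_\alpha$ that contain $1,f_1,\dots,f_N$ and $1,g_1,\dots,g_N$, respectively. The image of $T$ in $\bar R$ lies in the image of $(A/I_\alpha)\otimes F_2+F_1\otimes(B/J_\alpha)$. This space has dimension $r(2L_k(\alpha)-r)$. Thus $T\ne R$ for a generic datum, and Lemmas \ref{reduction} and \ref{linear} apply.

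The last assertion follows because $V_k(\alpha)\le L_k(\alpha)^2$.
\end{proof}

\section{Hypersurfaces in $\C^2$ and hyperquadrics in $\C^3$}

In this section we prove Theorem \ref{T3}, so $n=1$ and $N=2$.

\subsection{An equation of order 11}

Let $k=11$. Put $\alpha(p)=12$ for $p\le5$, $\alpha(p)=3$ for $6\le p\le8$, and $\alpha(p)=0$ for $p\ge9$. Then $L_k(\alpha)=21+9=30$.

We compute $V_k(\alpha)$ by summing \eqref{nu} with $l=\min(p,q)$. The square $p,q\le5$ contributes $1^2+\dots+6^2=91$. The rectangle $p\le5$, $6\le q\le8$ contributes
$$\sum\bigl(\min(p+1,3)-\sigma\bigr)=45-4=41,$$
and so does its mirror image. All other terms vanish. Thus
$$V_k(\alpha)=173>171=3\,(60-3),$$
and Proposition \ref{criterion} gives $\kappa(1,2)\le11$.

\subsection{No equation of order 10}

Let $k=10$, and consider the data
$$f_0=w,\quad g_0=-\tau,\quad f_1=z,\quad g_1=-\chi,\quad f_2=t(z^2+\varepsilon w^3),\quad g_2=\chi^2+\varepsilon\tau^3.$$
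As $t\to0$ we have $\rho\to\rho_0$. By semicontinuity and Lemmas \ref{reduction} and \ref{linear}, it suffices to find $\varepsilon$ for which
$$T_\varepsilon=A+A\chi+A(\chi^2+\varepsilon\tau^3)+B+zB+(z^2+\varepsilon w^3)B$$
is all of $R_0$.

For $p\le q$, the part of $\C[z,\chi,w]$ of bidegree $(p,q)$ is $\chi^{q-p}\C[w,\tau]_p$. In it, $T_0$ is spanned by the multiples of $w^{(q-2)_+}$ and of $\tau^{(p-2)_+}$. By \eqref{nu}, the quotient $R_0/T_0$ has dimension
$$\bigl(\min(p-2,q-5)-(p+q-10)_+\bigr)_+$$
in this bidegree. This equals $1$ for $p\in\{3,4\}$, $q\in\{6,7\}$, and $0$ otherwise. The four non-zero pieces are spanned by
\begin{equation}\label{four}
\chi^3w^3,\qquad\chi^4w^3,\qquad\chi^2\tau w^3,\qquad\chi^3\tau w^3.
\end{equation}
Indeed, $w^3\notin(\tau)$, while $w^3\tau$ lies neither in $(\tau^2,w^4)$ nor in $(\tau^2,(w-\tau)^4)$. The case $p\ge q$ is obtained by the symmetry $(z,w)\leftrightarrow(\chi,-\tau)$.

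Suppose that $T_\varepsilon\ne R_0$ for all $\varepsilon$. Let $\ell\ne0$ be a limit, as $\varepsilon\to0$, of normalized functionals vanishing on $T_\varepsilon$. Then $\ell$ vanishes on $T_0$. If
$$a_0+a_1\chi+a_2\chi^2=b_0+b_1z+b_2z^2\qquad(a_j\in A,\ b_j\in B),$$
then $b_2w^3-a_2\tau^3\in T_\varepsilon$ for $\varepsilon\ne0$. So $\ell$ vanishes on this element too.

Apply this to $w^2y=(\tau+z\chi)^2y$ for $y=\chi,\ \chi^2,\ \tau,\ \chi\tau$. We get $b_2=\chi^2y$ and $a_2=0,\ w^2,\ 0,\ -zw^2$, respectively. The non-zero products $a_2\tau^3$ have bidegrees $(5,5)$ and $(6,5)$, so they lie in $T_0$. Hence $\ell$ vanishes on the elements \eqref{four}, and by symmetry on their mirror images. Thus $\ell=0$, a contradiction. This proves Theorem \ref{T3}. \qed

\section{The general case: explicit bounds}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $k=2P-1$, $f_0=w$ and $g_0=-\tau$. Let the pairs $(f_j,g_j)$ run through $(z^\beta,\chi^\beta)$ for $1\le|\beta|<P$, the remaining ones being zero. Then $R=\C[z,\chi,w]/\mm^{2P}$ and $\tau\equiv w$ modulo $\mm^2$.

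Take a monomial $z^\beta\chi^\gamma w^t$ of degree at most $2P-1$. If $|\gamma|<P$, it lies in $T$. Otherwise $|\beta|<P$, and it is the lowest term of $z^\beta\chi^\gamma\tau^t\in T$. Hence $T=R$, and $\kappa(n,N)\ge2P$.

(b) Let $k=2P$. Put $\alpha(p)=k+1$ for $p\le P$ and $\alpha(p)=0$ otherwise. Write
$$m_j=\binom{n+j}n,\qquad M_j=m_0+\dots+m_j=\frac{n+j+1}{n+1}\,m_j.$$
Then $L_k(\alpha)=M_P$ and $V_k(\alpha)=m_0^2+\dots+m_P^2$. We have
$$m_jM_j-m_{j-1}M_{j-1}=m_j^2\Bigl(1+\frac{nj}{(n+j)(n+1)}\Bigr)<2m_j^2,$$
so $V_k(\alpha)>m_PM_P/2$. If $r=N+1\le m_P/4$, then $V_k(\alpha)>2rL_k(\alpha)$.

If instead $r=(1-y)m_P$, where $y\ge\sqrt{2x}$ and $x=P/(n+1)$, then
$$r(2M_P-r)=m_P^2(1+2x-2xy-y^2)\le m_P^2<V_k(\alpha).$$
In both cases Proposition \ref{criterion} applies.
\end{proof}

We now pass to the limit $k\to\infty$. A staircase $\alpha$ defines the step function $\hat\alpha(x)=\alpha(\lfloor(k+1)x\rfloor)/(k+1)$ on $[0,1)$. The integrals in $t$ that occur in $L$ and $V$ are Lipschitz functions of $p,q,\alpha(p),\alpha(q)$. Comparing sums with integrals, we get
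\begin{equation}\label{riemann}
L_k(\alpha)=k^{n+1}L(\hat\alpha)+O(k^n),\qquad V_k(\alpha)=k^dV(\hat\alpha)+O(k^{d-1}),
\end{equation}
uniformly in $\alpha$. For the same reason $L$ and $V$ are continuous in the $L^1$ norm.

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
Let $0<\mu<\lambda_n$, and choose $\alpha$ with $V(\alpha)>2\mu L(\alpha)$. Take staircases $\alpha_k$ with $\hat\alpha_k\to\alpha$ in $L^1$. By \eqref{riemann}, we have $V_k(\alpha_k)>2\mu k^nL_k(\alpha_k)$ for large $k$. Proposition \ref{criterion} then gives $\kappa(n,N)\le k$ whenever $N+1\le\mu k^n$. Letting $\mu\to\lambda_n$, we obtain $\limsup\kappa(n,N)/N^{1/n}\le c_n$.
\end{proof}

\section{The general case: optimality}\label{optimal}

\subsection{A generic model}

Fix $n$, a number $\mu>\lambda_n$ and an integer $e\ge1$. We let $k\to\infty$, possibly along a subsequence. All the objects below depend on $k$, and the implied constants may depend on $n,\mu,e$. Put $r=\lceil\mu k^n\rceil$.

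Let $S\subset\OO$ be the subalgebra generated by $z,w,\chi_1^e,\dots,\chi_n^e$. Let $S'$ be the one generated by $\chi,\tau,z_1^e,\dots,z_n^e$. Take polynomials of degree at most $k$,
$$f_1,\dots,f_r\in\K[z],\qquad g_1,\dots,g_r\in\K[\chi],\qquad\psi\in S\cap\mm^3,\qquad\psi'\in S'\cap\mm^3,$$
whose coefficients are independent indeterminates. From now on $\K$ is the field generated over $\C$ by these indeterminates. We set
$$\rho=\rho_0+\psi+\psi',\qquad R=\OO/\rho\OO,\qquad T=\sum_{j=1}^r(Ag_j+f_jB)\subset R.$$

We write $\K[\chi]$ also for its image in $\OO$. We have $R\cong\K[z,w,\chi]/\mm^{k+1}$. So $A$ and $S$ embed into $R$, and $R=A\,\K[\chi]$. Also $\dim R=O(k^d)$ and $\dim A=O(k^{n+1})$. The whole construction is symmetric under $(z,w)\leftrightarrow(\chi,-\tau)$.

\begin{proposition}\label{main}
We have $\codim_RT=o(k^d)$.
\end{proposition}

We first check that no pair of ideals obstructs this.

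\begin{lemma}\label{stable}
Uniformly in the ideals $I\subset A$ and $J\subset B$,
$$\dim R/(IR+JR)\le r\,(\codim_AI+\codim_BJ)+O(k^{d-1}).$$
\end{lemma}

\begin{proof}
Give $z,\chi$ the weight $1$ and $w,\tau$ the weight $2$. Passing to the ideals of lowest-weight forms preserves codimensions, and the lowest-weight form of $\rho$ is $\rho_0$. So it suffices to bound
$$\Delta(I,J)=\dim R_0/(IR_0+JR_0)-r\,(\codim I+\codim J).$$
The pair $(I+I',J+J')$ generates the sum of the ideals generated by $(I,J)$ and $(I',J')$. The pair $(I\cap I',J\cap J')$ generates an ideal contained in their intersection. Hence
$$\Delta(I+I',J+J')+\Delta(I\cap I',J\cap J')\ge\Delta(I,J)+\Delta(I',J').$$
It follows that there is a largest pair $(I,J)$ maximizing $\Delta$. This pair is invariant under all automorphisms of $\OO$ that preserve $A$, $B$ and $\rho_0\OO$. Among them are
\begin{gather*}
(z,w,\chi,\tau)\mapsto(Gz,\ tw,\ t\,(G^{\top})^{-1}\chi,\ t\tau),\qquad G\in GL_n(\K),\ t\in\K^*,\\
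(z,w,\chi,\tau)\mapsto\Bigl(z+cw,\ w,\ \frac{\chi}{1+\langle c,\chi\rangle},\ \frac{\tau}{1+\langle c,\chi\rangle}\Bigr),\qquad c\in\K^n.
\end{gather*}
By the first family, $I$ is a sum of some of the spaces $\K[z]_jw^t$, where $\K[z]_j$ denotes the forms of degree $j$. By the second, if $I$ contains $\K[z]_jw^t$ with $j>0$, then it contains $\K[z]_{j-1}w^{t+1}$. Thus $I=I_\alpha$ for a staircase $\alpha$. The symmetry $(z,w)\leftrightarrow(\chi,-\tau)$ gives $J=J_\alpha$. By Lemma \ref{colength}, \eqref{riemann} and \eqref{lambda},
$$\Delta(I,J)=k^d\bigl(V(\hat\alpha)-2\mu L(\hat\alpha)\bigr)+O(k^{d-1})\le O(k^{d-1}).\qedhere$$
\end{proof}

\subsection{Absorbed subspaces}

\begin{definition}
A sequence of subspaces $X\subset R$ is \emph{absorbed} if $\dim(X+T)/T=o(k^d)$. A pair of ideals $I\subset A$, $J\subset B$ is absorbed if $IR+JR$ is.
\end{definition}

A sum of a bounded number of absorbed subspaces is absorbed. The next lemma handles sums of unboundedly many.

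\begin{lemma}\label{closure}
Let $\Lambda$ be $R$ or $S$. Let $X\subset R$ be an absorbed $\Lambda$-submodule, $E$ a $\Lambda$-module, and $\mathcal U\subset\Hom_\Lambda(E,R/X)$ a $\K$-linear subspace. For $\pi\in\mathcal U$, let $X_\pi\subset R$ be the preimage of $\pi(E)$. If
$$\max_{\pi\in\mathcal U}\dim(X_\pi+T)/T=o(k^d),$$
then $\sum_{\pi\in\mathcal U}X_\pi$ is absorbed.
\end{lemma}

\begin{proof}
Choose positive numbers $\eta=\eta_k\to0$ such that the maximum above is at most $\eta^2k^d$. Let $Y\supset X$ be a $\Lambda$-submodule of $R$ maximizing
$$\eta\dim Y-\dim(Y+T).$$
Comparison with $X$ gives $\dim(Y+T)/(X+T)\le\eta\dim R$, so $Y$ is absorbed. Comparison with $Y+X_\pi$ gives $\eta\dim(Y+X_\pi)/Y\le\eta^2k^d$. So each induced map $E\to R/Y$ has rank at most $\eta k^d$.

Choose $\pi_0\in\mathcal U$ whose induced map has maximal rank, and let $E_0$ be the kernel of this map. The module $Y_1=Y+X_{\pi_0}$ is absorbed. By Lemma \ref{flanders}, every $\pi\in\mathcal U$ maps $E_0$ into $Y_1/X$.

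The module $E/E_0$ has dimension at most $\eta k^d$. Choose $x_0\in E/E_0$ with $\dim\Lambda x_0$ maximal, and let $\mathfrak a\subset\Lambda$ be its annihilator. Apply Lemma \ref{flanders} to the maps $\Lambda\to E/E_0$, $y\mapsto yx$, for $x\in E/E_0$. It gives $\mathfrak a\,(E/E_0)\subset\Lambda x_0$. Hence $\mathfrak a^2E\subset E_0$.

The ideal $\mathfrak a$ has codimension at most $\eta k^d$. For $j\le k$, the algebra $\Lambda$ contains at least $c\,j^d$ monomials in $z,w,\chi$ of degree at most $j$, with a fixed $c>0$. Therefore $\mathfrak a$ contains a non-zero polynomial $\zeta$ in $z,w,\chi$ of degree $j=o(k)$.

We have $\zeta^2X_\pi\subset Y_1$ for all $\pi$. So, modulo $Y_1$, the space $\sum X_\pi$ lies in the kernel of multiplication by $\zeta^2$ on $R/Y_1$. This kernel has the same dimension as the cokernel, which is at most
$$\dim R/\zeta^2R\le\binom{k+d}d-\binom{k-2j+d}d=o(k^d).\qedhere$$
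\end{proof}

\subsection{Variation of the parameters}

A $\C$-linear derivation $\delta$ of $\K$ acts on $\OO$ through the coefficients, and it preserves $A$, $B$ and $\K[\chi]$. For a $\K$-subspace $X\subset\OO$, the induced map $X\to\OO/X$ is $\K$-linear, and it depends $\K$-linearly on $\delta$. For an ideal $I\subset A$, the induced map $I\to A/I$ is $A$-linear. If $\delta\rho=0$, then $\delta$ acts on $R$, with the same properties.

We first vary one of the functions $g_j$.

\begin{lemma}\label{varyg}
Let $(I,J)$ be an absorbed pair. There is an absorbed pair $(I_1,J_1)$ with the following property. If $a_j\in A$, $b_j\in B$ and
\begin{equation}\label{relation}
\sum_{j=1}^r(a_jg_j+f_jb_j)\in IR+JR,
\end{equation}
then $a_1\K[\chi]\subset T+I_1R+J_1R$.
\end{lemma}

\begin{proof}
For $b\in\K[\chi]$, let $\delta_b$ be the derivation with $\delta_bg_1=b$ that kills all the indeterminates other than the coefficients of $g_1$. It depends linearly on $b$. We have $\delta_b\rho=0$ and $\delta_bT\subset T+Ab$.

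Put $X=IR+JR$. Each $\delta_b$ induces an $R$-linear map $X\to R/X$, and it sends $X\cap T$ into $T+Ab$. Hence, uniformly in $b$,
$$\dim(X+\delta_bX+T)/T\le2\dim(X+T)/T+\dim A=o(k^d).$$
By Lemma \ref{closure} with $\Lambda=R$ and $E=X$, the space $X_1=\sum_b(X+\delta_bX)$ is absorbed. It equals $I_1R+J_1R$ for the ideals $I_1=\sum_b(I+\delta_bI)$ and $J_1=\sum_b(J+\delta_bJ)$. Applying $\delta_b$ to \eqref{relation} gives $a_1b\in T+X_1$.
\end{proof}

Next we vary the hypersurface. We represent the elements of $\OO$ by polynomials of degree at most $k$. Then $\partial_w$ acts on $\OO$, and it satisfies the Leibniz rule modulo $\mm^k$. We write $x_w=\partial_wx$.

\begin{lemma}\label{varypsi}
Let $(I,J)$ be an absorbed pair, and let $h\in A$ satisfy $h\,\K[\chi]\subset T+IR+JR$. Then $h_wR$ is absorbed.
\end{lemma}

\begin{proof}
Put $X=IR+JR$ and
$$\mathcal X=h\,\K[\chi]+\sum_{j=1}^r(Ag_j+f_jB)+I\OO+J\OO\subset\OO.$$
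The image of $\mathcal X$ in $R$ is $T+X$. Let $U\subset R$ be the image of $\{y\in\OO:\rho y\in\mathcal X\}$.

\emph{Step 1: $X+SU$ is absorbed.} For $\theta\in S\cap\mm^3$, let $\delta_\theta$ be the derivation with $\delta_\theta\psi=\theta$ that kills all the indeterminates other than the coefficients of $\psi$. Thus $\delta_\theta\rho=\theta$. Let $\Theta$ be the space of those $\theta$ for which
$$\delta_\theta h=0,\qquad\delta_\theta I\subset I,\qquad\delta_\theta J\subset J.$$
The first condition has codimension at most $\dim A$. The other two have codimension at most $\dim\Hom_A(I,A/I)$ and $\dim\Hom_B(J,B/J)$. By Lemma \ref{hom}, the codimension of $\Theta$ in $S$ is $O(k^{2n})$.

For $\theta\in\Theta$ we have $\delta_\theta\mathcal X\subset\mathcal X$. So $\rho y\in\mathcal X$ implies $\theta y+\rho\,\delta_\theta y\in\mathcal X$. Thus $\Theta y\subset T+X$ for every $y\in U$, and
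$$\dim(Sy+X+T)/(X+T)=O(k^{2n})$$
uniformly in $y$. Since $2n<d$, Lemma \ref{closure} with $\Lambda=E=S$ proves the claim.

\emph{Step 2: differentiation in $w$.} The subspace
$$Y=X+SU+\sum_{j=1}^rAg_j+\mm^k\subset R$$
is absorbed. It is an $A$-module, because $A\subset S$. Consider an identity in $\OO$ of the form
\begin{equation}\label{identity}
hb+x+x'+\sum_{j=1}^r(a_jg_j+f_jb_j)=\rho y,
\end{equation}
with $b\in\K[\chi]$, $x\in I\OO$, $x'\in J\OO$, $a_j\in A$ and $b_j\in B$. Apply $\partial_w$ and pass to $R$. The elements $b$, $g_j$, $f_jb_j$ and the elements of $J$ do not depend on $w$. Moreover, $\rho_w=1+\psi_w\in S$, and the class of $y$ lies in $U$. We obtain
\begin{equation}\label{derived}
h_wb+x_w\in Y.
\end{equation}

\emph{Step 3: $Y'=Y+(\partial_wI)\K[\chi]$ is an absorbed $A$-module.} It is an $A$-module because $ax_w\equiv(ax)_w-a_wx$ modulo $\mm^k$ for $a\in A$, $x\in I$, and because $IR\subset Y$.

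The subspace $I\K[\chi]\subset\OO$ maps isomorphically onto $IR$. So its elements $x$ whose image lies in $T$ form a subspace of codimension $o(k^d)$. Each such $x$ occurs in an identity \eqref{identity} with $b=0$ and $x'=0$, and so $x_w\in Y$ by \eqref{derived}. Since $\partial_w(I\K[\chi])$ and $(\partial_wI)\K[\chi]$ agree modulo $\mm^k$, we get $\dim Y'/Y=o(k^d)$.

\emph{Step 4.} As $R=A\,\K[\chi]$, the module $Y'$ contains $(\partial_wI)R$. Hence it contains the image of $x_w$ for every $x\in I\OO$. By hypothesis, every $b\in\K[\chi]$ occurs in an identity \eqref{identity}. So \eqref{derived} gives $h_w\K[\chi]\subset Y'$. Multiplying by $A$, we get $h_wR\subset Y'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose that $\codim_RT\ge\varepsilon k^d$ along a subsequence, for some $\varepsilon>0$. We claim that there is $\varepsilon'>0$, depending only on $\varepsilon$ and $\mu$, with the following property. For every absorbed pair $(I,J)$ there is, along a further subsequence, an absorbed pair $(I',J')$ such that
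$$\dim I'+\dim J'\ge\dim I+\dim J+\varepsilon'k^{n+1}.$$
Starting from $(0,0)$, a bounded number of such steps contradicts $\dim A+\dim B=O(k^{n+1})$. So it remains to prove the claim.

Let $X=IR+JR$, and let $\mathcal Z\subset A^r\oplus B^r$ be the space of solutions of \eqref{relation}. It contains $I^r\oplus J^r$. For large $k$, Lemma \ref{stable} gives
\begin{align*}
\dim\mathcal Z/(I^r\oplus J^r)&=r\,(\codim I+\codim J)-\dim R/X+\codim_R(T+X)\\
&\ge\codim_RT-o(k^d)\ \ge\ \varepsilon k^d/2.
\end{align*}
Hence one of the $2r$ coordinate projections of $\mathcal Z$ has dimension at least $\varepsilon k^d/(4r)$ modulo $I$ or $J$. This is at least $2\varepsilon'k^{n+1}$, where $\varepsilon'=\varepsilon/(9\mu)$. By symmetry, after passing to a subsequence, we may assume that it is the projection $H\subset A$ to the coordinate $a_1$. Note that $H\supset I$.

By Lemmas \ref{varyg} and \ref{varypsi}, the space $h_wR$ is absorbed for every choice of elements $h=h_k\in H$. Choosing the worst element for each $k$, we see that
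$$\max_{h\in H}\dim(h_wR+T)/T=o(k^d).$$
Apply Lemma \ref{closure} with $\Lambda=E=R$ and $X=0$. It shows that $I'R$ is absorbed, where $I'\subset A$ is the ideal generated by $\partial_wH$. The kernel of $\partial_w$ on $A$ has dimension $O(k^n)$, so for large $k$
$$\dim I'\ge\dim H-O(k^n)\ge\dim I+\varepsilon'k^{n+1}.$$
The pair $(I',J)$ has the required properties.
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}

Let $\mu'>\lambda_n$. Choose $\mu>\lambda_n$ and $e$ with
$$\mu+\frac2{n!\,e^n}<\mu',$$
and put $k=\lfloor(N/\mu')^{1/n}\rfloor$. In Proposition \ref{main}, specialize the indeterminates to complex numbers so that $\codim_RT$ does not change.

Expand $\psi$ in the monomials $\chi^{e\beta}$ and $\psi'$ in the monomials $z^{e\beta}$. Collect the terms that depend only on $(z,w)$, and those that depend only on $(\chi,\tau)$. This writes $\rho$ in the form belonging to a datum with at most
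$$N_1=n+2\binom{\lfloor k/e\rfloor+n}n$$
products. For large $N$ we have $N_1+r\le N$. Therefore
$$\rho+t\sum_{j=1}^r\bigl(f_j-f_j(0)\bigr)\bigl(g_j-g_j(0)\bigr)$$
belongs to a datum with $N$ products, some of which may be zero. For $t\ne0$, the space $T$ of this datum contains $\sum_{j=1}^r(Ag_j+f_jB)$. Taking $t$ small and using semicontinuity, we conclude from Lemma \ref{linear} and Proposition \ref{main} that
$$\cod(k,N)=o(k^d).$$

By Lemma \ref{prolong}, this forces $\kappa(n,N)\ge k-o(k)$. Letting $\mu'\to\lambda_n$ gives $\liminf\kappa(n,N)/N^{1/n}\ge c_n$. Together with the upper bound, this proves the asymptotic formula.

The two inequalities for $c_n$ now follow from Theorem \ref{T2}, since $\binom{n+P}n\sim P^n/n!$ as $P\to\infty$. The value of $c_1$ is computed in Appendix I. \qed

\section{Appendix I}

Here we prove that $c_1=2+\sqrt6$. Put $c=2+\sqrt6$ and $h=c-3$. Then
\begin{equation}\label{cubic}
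2h^3-(h-1)^3=6,\qquad1<h<3/2.
\end{equation}
We dilate all the variables in \eqref{lambda} by the factor $c$. Now $\alpha:[0,c]\to[0,c]$, and we must show that $V\le2L$ always holds, with equality for some $\alpha$ with $L>0$.

Write $a=\alpha(p)$, $b=\alpha(q)$, $l=\min(p,q)$ and $\sigma=(p+q-c)_+$. Integration in $t$ gives
$$L=\int_0^c\min(\alpha(p),p)\,dp,\qquad V=\iint\bigl(\min(l,a,b,a+b-l)-\sigma\bigr)_+\,dp\,dq.$$

\subsection{The extremal function}

Let $\alpha=c$ on $[0,h+1)$, $\alpha=h$ on $[h+1,h+2)$, and $\alpha=0$ on $[h+2,c]$. Then $L=(h+1)^2/2+h$.

The square $p,q<h+1$ contributes $(h+1)^3/3-(h-1)^3/6$ to $V$. The rectangle $p<h+1<q<h+2$ contributes $h^2/2+h-(h^3-(h-1)^3)/6$, and so does its mirror image. The integrand vanishes elsewhere. Hence
$$V-2L=\tfrac16\bigl(2h^3-(h-1)^3-6\bigr)=0.$$

\subsection{The inequality}

Let $\alpha$ be arbitrary. Put $a'=\min(a,l)$ and $b'=\min(b,l)$. The integrand of $V$ equals $(a'+b'-l-\sigma)_+$. In the open square $(0,c)^2$ we have $l>\sigma$, so the integrand is positive exactly on
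$$\Omega=\{\min(a,b,a+b-l)>\sigma\}.$$
Since $\alpha$ is non-increasing, $\Omega$ is preserved when $p$ or $q$ is decreased.

The number $(a'-(q-1)_+)_+$ is the length of the set of $t$ with $0<t<\min(\alpha(p),p)$ and $q-1<t<q$. Hence $L\ge\iint(a'-(q-1)_+)_+\,dp\,dq$, and the same holds with $p$ and $q$ exchanged. It follows that
\begin{align*}
V-2L&\le\iint_\Omega\bigl[\min(a',(q-1)_+)+\min(b',(p-1)_+)-l-\sigma\bigr]\,dp\,dq\\
&\le2\iint_{\Omega\cap\{p\le q\}}\omega\,dp\,dq,
\end{align*}
where $\omega=\min(p,(q-1)_+)-\min(p,1)-\sigma$.

On the triangle $p\le q\le2$ we have $\sigma=0$ and $\omega\le0$, and the integral of $\omega$ is $-1/2$. On the set $q>\max(p,2)$ we have
$$\omega_+=\min(p-1,\ c-2-p,\ q-2,\ c-1-q)_+.$$
The graph of the right-hand side is a pyramid of volume $h^3/6$. Its part over $q<p$ has volume $(h-1)^3/12$. So by \eqref{cubic}, the integral of $\omega_+$ over $p\le q$ is $1/2$.

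Let $p_0$ be the supremum of the $p\le2$ with $(p,2)\in\Omega$, or $0$ if there are none. If $p_0=2$, then $\Omega$ contains the triangle up to a null set, and the integral over $\Omega\cap\{p\le q\}$ is at most $1/2-1/2=0$. If $p_0\le1$, then $\omega\le0$ on $\Omega\cap\{p\le q\}$.

In the remaining case $p_0=1+x$ with $0<x<1$. Then $\Omega$ contains the part of the triangle where $p<p_0$, and $\Omega\cap\{q>2\}$ lies in $\{p\le p_0\}$. The section of the pyramid at $p=1+y$ has area $y(h-y)$. Thus
\begin{align*}
\iint_{\Omega\cap\{p\le q\}}\omega\,dp\,dq&\le\int_0^xy(h-y)\,dy-\frac12+\frac{(1-x)^3}6\\
&\le\frac{3x^2}4-\frac{x^3}3+\frac{(1-x)^3}6-\frac12.
\end{align*}
For $x\le1/2$ this is at most $3/16+1/6-1/2<0$. For $x\ge1/2$ it is at most $5/12+1/48-1/2<0$. Hence $V\le2L$, and $\lambda_1=1/c$. \qed

\section{Appendix II}

We prove the two algebraic facts used in Section \ref{optimal}.

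\begin{lemma}[Flanders \cite{Fl}]\label{flanders}
Let $\mathcal U$ be a linear space of linear maps into a finite-dimensional space over an infinite field. If $\pi_0\in\mathcal U$ has maximal rank, then $\pi(\ker\pi_0)\subset\operatorname{im}\pi_0$ for all $\pi\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $\pi_0(x_1),\dots,\pi_0(x_m)$ be a basis of $\operatorname{im}\pi_0$. Suppose that $\pi_0(x)=0$ and $\pi(x)\notin\operatorname{im}\pi_0$. The vectors $(\pi_0+t\pi)(x_i)$ and $\pi(x)$ are independent for $t=0$, hence for generic $t$. For $t\ne0$ they all lie in the image of $\pi_0+t\pi$. This contradicts the maximality of the rank.
\end{proof}

\begin{lemma}\label{hom}
For every ideal $I\subset A=\K[z,w]/(z,w)^{k+1}$,
$$\dim\Hom_A(I,A/I)\le3\binom{k+n-1}{n-1}\dim A=O(k^{2n}).$$
\end{lemma}

\begin{proof}
Let $\Gamma=\K[z_1,w]$, $Q=A/I$ and $m=\binom{k+n-1}{n-1}$. The monomials in $z_2,\dots,z_n$ give a surjection $\Gamma^m\to A$. Let $E\subset\Gamma^m$ be the preimage of $I$. Then $\Hom_A(I,Q)$ embeds into $\Hom_\Gamma(E,Q)$, and there is an exact sequence
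$$\Hom_\Gamma(\Gamma^m,Q)\to\Hom_\Gamma(E,Q)\to\Ext^1_\Gamma(Q,Q).$$
The groups $\Ext^i_\Gamma(Q,Q)$ are the cohomology of the Koszul complex
$$\End_\K Q\to(\End_\K Q)^2\to\End_\K Q,$$
whose maps are given by commutators with $z_1$ and $w$. This complex has Euler characteristic zero, and its two outer cohomology groups are dual under the trace pairing. Therefore
$$\dim\Ext^1_\Gamma(Q,Q)=2\dim\Hom_\Gamma(Q,Q)\le2m\dim Q.$$
Since $\dim\Hom_\Gamma(\Gamma^m,Q)=m\dim Q$, the lemma follows.
\end{proof}

\end{document}
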